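\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{factA}{Fact A}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{question-star}{Question}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ll}{\mathscr{L}_\lambda}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\meno}{\medskip\noindent}

\title{\'Ez sets over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
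Walsberg and Ye showed that morphisms over a perfect large field send \'ez sets to \'ez sets. Hence existentially definable sets in such a field are finite unions of \'etale open subsets of Zariski closed sets. Both statements fail over every imperfect large field. We remove the hypothesis of perfection: we enlarge the class of \'ez sets using the $\lambda$-functions, and prove that the enlarged class is closed under images over any field of positive characteristic. For perfect fields this is the original theorem. In finite degree of imperfection the images of \'ez sets under morphisms turn out to be exactly their images under iterates of one polynomial bijection. The same description holds for all definable sets in Frobenius, bounded PAC, and separably tame fields of any degree of imperfection. It does not hold for all definable sets in all Henselian fields.
\end{abstract}

\maketitle

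\noindent
\textbf{Unless stated otherwise $K$ is a field of characteristic $p>0$.}
Our subject is the image of the map $V(K)\to W(K)$ induced by a morphism of $K$-varieties. Over an algebraically closed field this image is constructible by Chevalley's theorem. Walsberg and Ye \cite{WY} extended Chevalley's theorem to perfect large fields. Here $K$ is \textbf{large}, in the sense of Pop \cite{Pop}, if each smooth $K$-curve has either no $K$-points or infinitely many.

\meno
Their theorem uses the \textbf{\'etale open topology} of \cite{JTWY}, which is generated by the images of $U(K)\to V(K)$ for \'etale $U\to V$. Call a subset of $V(K)$ \textbf{piecewise open} if it is a finite union of \'etale open subsets of Zariski closed sets. A set is \textbf{\'ez} if it is piecewise open and definable \cite[Lemma 4.2]{WY}. A large field is \textbf{\'ez} if all of its definable sets are. The following is \cite[Theorem A]{WY}.

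\begin{factA}
Over a perfect large field of any characteristic, the image of an \'ez set under a morphism is \'ez.
\end{factA}

Fact A is false for every imperfect large $K$, since the set $K^p$ of $p$th powers is not \'ez. So it gives no information on $\Ff_p((t))$, on $\Ff_p((x,y))$, or on imperfect PAC fields. We show that $K^p$-linear algebra accounts for the whole failure.

\meno
For $1\le i\le n$ define $\lambda_{n,i}\colon K\times K^n\to K$ as follows. If $b_1,\ldots,b_n$ are linearly independent over $K^p$ and $a=\sum_j c_j^pb_j$, then $\lambda_{n,i}(a;b)=c_i$. In all other cases $\lambda_{n,i}(a;b)=0$. Let $\Ll$ be the language of rings together with these functions. A \textbf{$\lambda$-map} $K^m\to K^N$ is a map given by $\Ll$-terms with parameters. A subset of $K^m$ is \textbf{$\lambda$-\'ez} if it is definable and is the preimage of a piecewise open set under a $\lambda$-map. The definition extends to varieties through affine open subsets. Every \'ez set is $\lambda$-\'ez.

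\begin{thmA}
Let $K$ be any field of characteristic $p$ and $f\colon V\to W$ a morphism of $K$-varieties. Then $f$ sends $\lambda$-\'ez subsets of $V(K)$ to $\lambda$-\'ez subsets of $W(K)$.
\end{thmA}

Over a perfect field $\lambda$-\'ez sets are \'ez, by Theorem B below. So Theorem A contains the positive characteristic case of Fact A. In characteristic zero there is no hypothesis to remove. For existential formulas we get a description which does not depend on the field. Unlike Theorem A, it has content even when $K$ is not large.

\begin{corA}
Let $\phi(x)$ be an existential formula in the language of rings. There are finitely many tuples $\tau_i(x)$ of $\Ll$-terms and smooth morphisms $g_i\colon V_i\to W_i$ of affine $\Ff_p$-varieties such that
\[
\phi(K)=\bigcup_i\tau_i^{-1}\bigl(g_i(V_i(K))\bigr)
\]
in every field $K$ of characteristic $p$. In particular existentially definable sets are $\lambda$-\'ez.
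\end{corA}

The closest earlier result is due to Anscombe \cite[Theorem 1.2]{A25}, building on \cite{A19}. For a field with a Henselian topology, she shows that an existentially definable set contains, around each of its points, the projection of an open subset of a variety. The variety is the locus of finitely many $\lambda$-terms in that point. Her description is local and depends on the point. Corollary A gives a finite description of the whole set, over any field.

\meno
Now suppose that $q=[K:K^p]$ is finite and fix a basis $\beta_1=1,\beta_2,\ldots,\beta_q$ of $K$ over $K^p$. Let $\Phi\colon K^q\to K$ be the polynomial bijection $x\mapsto\sum_l\beta_lx_l^p$, and also write $\Phi$ for the coordinatewise maps $K^{mq}\to K^m$. Let $\Phi_r\colon K^{mq^r}\to K^m$ be the $r$-fold composite, and put $X^{[r]}=\Phi_r^{-1}(X)$. Theorem B shows that in this case no smaller class than the $\lambda$-\'ez sets contains all images of \'ez sets. Dimension means dimension of the Zariski closure.

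\begin{thmB}
Suppose that $q=[K:K^p]$ is finite. The following are equivalent for $X\subseteq K^m$:
\begin{enumerate}
\item $X$ is $\lambda$-\'ez,
\item $X^{[r]}$ is \'ez for all sufficiently large $r$,
\item $X$ is the image of an \'ez set under a morphism.
\end{enumerate}
If $K$ is large and $X^{[r]}$ is nonempty and \'ez, then $\dim X^{[r+j]}=q^j\dim X^{[r]}$ for all $j\ge0$.
\end{thmB}

Over a Henselian field one can ask for a statement in which the $\lambda$-functions do not appear. Theorem C says exactly when there is one.

\begin{thmC}
Let $K$ be Henselian with completion $\widehat K$, and give $K^m$ the valuation topology. The following are equivalent:
\begin{enumerate}
\item $\widehat K/K$ is separable,
\item every $\lambda$-\'ez subset of every $K^m$ is a finite union of locally closed sets,
\item every existentially definable subset of every $K^m$ is a finite union of locally closed sets.
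\end{enumerate}
\end{thmC}

For local fields (3) goes back to Bernstein and Zelevinsky \cite[Appendix]{BZ}. Gabber, Gille, and Moret-Bailly \cite{GGM} study images of torsors under hypothesis (1).

\subsection*{Examples of $\lambda$-\'ez fields}
Say that $K$ is \textbf{$\lambda$-\'ez} if it is large and all of its definable sets are $\lambda$-\'ez. The next theorem produces such fields from perfect ones.

\begin{thmD}
Let $M$ be the perfect closure of $K$. Suppose that $M$ is \'ez and that
\begin{equation}\tag{$*$}
\text{every smooth $K$-variety with an $M$-point has a $K$-point.}
\end{equation}
Then $K$ is $\lambda$-\'ez. Moreover each definable subset of $K^m$ is $\tau^{-1}(Y)$ for a $\lambda$-map $\tau\colon K^m\to K^N$ and a set $Y\subseteq M^N$ definable in $M$.
\end{thmD}

Condition $(*)$ holds for all PAC fields, and for all Henselian fields which are dense in their perfect closures. Density in the perfect closure plays a similar role in the work of Kuhlmann and Pal \cite{KP} on separably tame fields. Corollary D is an imperfect counterpart of \cite[Theorem C]{WY}. It places no restriction on the degree of imperfection.

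\begin{corD}
Each of the following implies that $K$ is $\lambda$-\'ez:
\begin{enumerate}
\item $K$ is large and becomes model complete in $\Ll$ after adding constants,
\item $K$ is a Frobenius field or a bounded PAC field,
\item $K$ admits a non-trivial separably tame valuation.
\end{enumerate}
\end{corD}

Section~\ref{s:sharp} marks some limits. The exponent $r$ in Theorem B cannot be bounded independently of $X$. Universally definable sets in large fields need not be \'ez, even in characteristic zero. There is also a Henselian field which is not $\lambda$-\'ez. Its degree of imperfection is infinite, and we have not been able to settle the most interesting case.

\begin{question-star}
Is $\Ff_p((t))$ a $\lambda$-\'ez field?
\end{question-star}

\subsection*{How we prove Theorem A}
The proof in \cite{WY} is a Noetherian induction. This is not directly available to us, as passing to $\lambda$-coordinates raises dimension. We use compactness instead.

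\meno
Let $x=(x_1,\ldots,x_m)$ and $y=(y_1,\ldots,y_n)$. A \textbf{chart} $(\tau,g,h)$ consists of an $N$-tuple $\tau(x)$ of $\Ll$-terms, a smooth morphism $g\colon V\to W$ of affine $\Ff_p$-varieties with $W$ closed in $\Aa^N$, and a morphism $h\colon V\to\Aa^n$. For $a\in K^m$ let $V_a$ be the fiber of $V_K$ over $\tau(a)$. This is a smooth $K$-variety, taken to be empty if $\tau(a)\notin W(K)$.

\begin{thmE}
Let $\phi(x,y)$ be an existential $\Ll$-formula. There are finitely many charts $(\tau_i,g_i,h_i)$ such that the following hold for every field $K$ of characteristic $p$ and every $a\in K^m$.
\begin{enumerate}
\item $\phi(a,K)\subseteq\bigcup_ih_i(V_{i,a}(K))$, with equality if $\phi$ is in the language of rings.
\item If $K$ is large and $[K:K^p]$ is infinite, then for each $i$ the set of $v\in V_{i,a}(K)$ satisfying $\phi(a,h_i(v))$ is dense in $V_{i,a}(K)$.
\end{enumerate}
\end{thmE}

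A solution of $\phi(a,y)$ generates a separable extension of the $\lambda$-closure of $a$, and so lies on a smooth variety over that field. This observation is the basis of Anscombe's theorem. It is familiar from quantifier elimination for separably closed fields \cite{Delon} and their valued expansions \cite{Hong}. We spread the variety out to a chart which works in all fields at once. The difficulty in infinite degree of imperfection is that $\Ll$-formulas can assert $K^p$-linear independence, and this need not be an open condition. We arrange that it holds on a dense subset of every fiber.

\section{Conventions and background}

\subsection{Basic conventions}
Varieties are separated reduced schemes of finite type over a field. ``Definable'' means definable with parameters in the language of rings. The functions $\lambda_{n,i}$ are definable. A Henselian field is a field with a non-trivial Henselian valuation. Topological terms refer to the \'etale open topology unless another topology is named.

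\subsection{The \'etale open topology}
Fact~\ref{f:top} holds in all characteristics. See \cite{JTWY} and \cite[Section 1.3, Propositions 3.2 and 5.2]{WY}.

\begin{fact}\label{f:top}
\leavevmode
\begin{enumerate}
\item Morphisms induce continuous maps on $K$-points. Open and closed immersions induce open and closed embeddings, respectively.
\item Smooth morphisms induce open maps.
\item If $K$ is not large then each $V(K)$ is discrete.
\item Suppose $K$ is large. Then proper subfields of $K$ have empty interior. If $V$ is smooth and irreducible then nonempty open subsets of $V(K)$ are Zariski dense in $V$.
\item If $K$ is Henselian then $K$ is large and the valuation topology refines the \'etale open topology. The two agree unless $K$ is separably closed.
\end{enumerate}
\end{fact}

By (1), the piecewise open sets are the finite unions of sets $O\cap Z$ with $O$ open and $Z$ Zariski closed. They are closed under finite unions, finite intersections, and preimages under morphisms.

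\subsection{The $\lambda$-functions}
Write $\Ind(b)$ when the tuple $b$ is linearly independent over $K^p$. The term $\lambda_{n,1}(b_1;b)$ equals $1$ when $\Ind(b)$ holds and $0$ otherwise. A tuple $c$ is \textbf{$p$-independent} if $\Ind$ holds of the monomials in $c$ with exponents less than $p$. So $p$-independence also has a term as its indicator function.

We have $\lambda_{1,1}(1;b^p)=1/b$ for $b\ne0$, so $\Ll$-substructures are subfields. By Mac Lane's criterion a subfield $F$ is closed under the $\lambda$-functions if and only if $K/F$ is separable, if and only if a $p$-basis of $F$ stays $p$-independent in $K$. In this case the $\lambda$-functions of $K$ restrict to those of $F$. See \cite[Section 2]{A25}.

\meno
A subset $X$ of $V(K)$ is $\lambda$-\'ez if the image of $X\cap U(K)$ in $K^m$ is $\lambda$-\'ez for each affine open $U\subseteq V$ and each closed immersion $U\to\Aa^m$. This agrees with the earlier definition when $V$ is an affine space, since morphisms of affine varieties are given by polynomials. Concatenating $\lambda$-maps shows that $\lambda$-\'ez sets are closed under finite unions and intersections. Quantifier free $\Ll$-definable sets are clearly $\lambda$-\'ez.

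\begin{lemma}\label{l:unnest}
Over fields of characteristic $p$, each existential $\Ll$-formula in variables $z$ is equivalent to a finite disjunction of formulas $\exists w\,\theta(z,w)$. Here $\theta$ is a conjunction of polynomial equations and of conditions $\Ind(w')$, with $w'$ a tuple of variables from $w$. For a ring formula no conditions $\Ind$ are needed.

If $[K:K^p]$ is finite, then existentially $\Ll$-definable sets in $K$ are existentially definable.
\end{lemma}

\begin{proof}
Introduce new variables for all subterms, and remove inequations by introducing inverses. It remains to treat $\lambda_{n,i}(a;b)=c$. This holds exactly when one of the following does:
\begin{itemize}
\item $\Ind(b)$, and $a=\sum_jc_j^pb_j$ for some $c_1,\ldots,c_n$ with $c_i=c$;
\item $c=0$ and $\Ind(a,b)$;
\item $c=0$, and $\sum_jc_j^pb_j=0$ for some $c_1,\ldots,c_n$, one of which is $1$.
\end{itemize}
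This gives the first claim. If $[K:K^p]$ is finite then $\Ind(b)$ holds if and only if $b_j=\sum_l\gamma_{jl}^p\beta_l$ for a matrix $(\gamma_{jl})$ with linearly independent rows. This is an existential ring condition with parameters $\beta_l$.
\end{proof}

\section{Proof of Theorem E}

\begin{lemma}\label{l:dense}
Suppose that $K$ is large, $[K:K^p]$ is infinite, and $c$ is a finite $p$-independent tuple. Then the set of $u\in K^d$ such that $(c,u)$ is $p$-independent is dense in $K^d$.
\end{lemma}

\begin{proof}
Take a point of a nonempty open $O\subseteq K^d$ and change its coordinates one at a time. Suppose $u_1,\ldots,u_{j-1}$ have been chosen. The values of the $j$th coordinate which keep the point in $O$ form a nonempty open subset of $K$. By Fact~\ref{f:top}.4 one of them lies outside the proper subfield $K^p(c,u_1,\ldots,u_{j-1})$. Take it to be $u_j$.
\end{proof}

We turn to Theorem E.

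\begin{proof}
Apply Lemma~\ref{l:unnest}. We may treat the disjuncts separately. We may also absorb the quantified variables into $y$, as $h$ can afterwards be composed with a coordinate projection. So suppose that $\phi$ is a conjunction of polynomial equations in $(x,y)$ and of conditions $\Ind((y_j)_{j\in J})$, for $J$ in a finite set $\mathcal J$. In the ring case $\mathcal J$ is empty.

Call a chart \emph{good} if it satisfies (2) and, for all $K$, all $a$, and all $v\in V_a(K)$, the pair $(a,h(v))$ satisfies the polynomial equations of $\phi$. Fix a field $L$ of characteristic $p$ and a solution $(a,b)$ of $\phi$ in $L$. We will find a good chart with $b\in h(V_a(L))$. For a given chart this last condition is expressed by a formula in $(a,b)$. So by compactness finitely many good charts cover all solutions in all fields of characteristic $p$, and the theorem follows.

\meno
\emph{Construction of the chart.}
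Let $F$ be the $\Ll$-substructure of $L$ generated by $a$, and let $E=F(b)$. As $L/F$ is separable, $E/F$ has a separating transcendence basis $u=(u_1,\ldots,u_d)$. Then $E=E^pF(u)$. Hence there are a finite tuple $c$ from a $p$-basis of $F$, and elements $\gamma_{j\mu}\in E$, such that
\begin{equation}\label{e:expand}
b_j=\sum_\mu\gamma_{j\mu}^p\,\mu(c,u)\qquad(1\le j\le n).
\end{equation}
Here $\mu$ ranges over the monomials with exponents less than $p$. Note that $c$ is $p$-independent in $L$.

Let $J\in\mathcal J$. The rows $(\gamma_{j\mu})_\mu$, $j\in J$, are linearly independent over $E$. Indeed a linear relation with coefficients $e_j$ would give $\sum_{j\in J}e_j^pb_j=0$, contrary to $\Ind((b_j)_{j\in J})$. Choose a nonzero maximal minor $\Delta_J$ of these rows.

Let $B'$ be the $F[u]$-subalgebra of $E$ generated by the $b_j$, the $\gamma_{j\mu}$, and the $\Delta_J^{-1}$. Its fraction field $E$ is finite and separable over $F(u)$. So after inverting one more element we may suppose that $B'$ is \'etale over $F[u]$. \'Etale algebras descend along filtered colimits \cite[Tag 00U2]{Stacks}. Thus there are a finitely generated $\Ff_p$-subalgebra $A$ of $F$ and an \'etale $A[u]$-algebra $B$ with $B\otimes_AF=B'$. By flatness $B$ is a subring of $B'$. Enlarging $A$, we may suppose that $A$ contains $a$ and $c$, and that $B$ contains the $b_j$, $\gamma_{j\mu}$, and $\Delta_J^{-1}$.

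Each element of $F$ is the value at $a$ of a term. Choose terms $\sigma(x)$ with $\sigma(a)=c$. Let $\iota(x)$ be a term which is $1$ when $\sigma(x)$ is $p$-independent and $0$ otherwise, so $\iota(a)=1$. Extend $(x,\sigma(x),\iota(x))$ to an $N$-tuple of terms $\tau(x)$ such that the entries of $\tau(a)$ lie in $A$ and generate it. These generators embed $W=\Spec A$ as a closed subvariety of $\Aa^N$. Let $V=\Spec B$, let $g\colon V\to W$ be the natural morphism, and let $h\colon V\to\Aa^n$ be given by $b$. Then $g$ is smooth, since $(g,u)\colon V\to W\times\Aa^d$ is \'etale. The inclusion $B\to L$ is a point of $V_a(L)$ which $h$ sends to $b$.

\meno
\emph{The chart is good.}
Let $K$ be any field of characteristic $p$ and $a'\in K^m$. A point $v$ of $V_{a'}(K)$ is a homomorphism $B\to K$ which sends $\tau(a)$ to $\tau(a')$. Hence
\[
v(a)=a',\qquad v(c)=\sigma(a'),\qquad \iota(a')=v(1)=1.
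\]
So $(a',v(b))$ satisfies the polynomial equations of $\phi$, and $\sigma(a')$ is $p$-independent.

Suppose further that $(\sigma(a'),v(u))$ is $p$-independent. Apply $v$ to \eqref{e:expand}. The monomials on the right become linearly independent over $K^p$, and each $v(\Delta_J)$ is nonzero. So $\Ind((v(b_j))_{j\in J})$ holds for all $J\in\mathcal J$, and $\phi(a',h(v))$ holds.

Finally, $u\colon V_{a'}\to\Aa^d$ is \'etale and so induces an open map. The preimage of a dense set under an open map is dense. Now (2) follows from Lemma~\ref{l:dense}.
\end{proof}

Corollary A is the case $n=0$ of Theorem E.1. Its last sentence follows by treating parameters as extra variables, because $g_i(V_i(K))$ is open in $W_i(K)$. We will use Theorem E in the following form.

\begin{proposition}\label{p:charts}
Suppose that $K$ is large and $D\subseteq K^m\times K^n$ is existentially $\Ll$-definable. There are finitely many charts $(\tau_i,g_i,h_i)$, with parameters from $K$ allowed in $\tau_i$, such that for all $a\in K^m$:
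\begin{enumerate}
\item the fiber $D_a$ is contained in $\bigcup_ih_i(V_{i,a}(K))$,
\item $h_i^{-1}(D_a)\cap V_{i,a}(K)$ is dense in $V_{i,a}(K)$ for each $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Treat the parameters of $D$ as part of $x$. If $[K:K^p]$ is infinite this is Theorem E. Otherwise $D$ is defined by an existential ring formula, by Lemma~\ref{l:unnest}. Then Theorem E.1 gives $h_i(V_{i,a}(K))\subseteq D_a$.
\end{proof}

\section{Proofs of Theorems A and B}

\subsection{Images}
Proposition~\ref{p:image} makes no assumption of definability.

\begin{proposition}\label{p:image}
Let $f\colon K^k\to K^m$ and $\rho\colon K^k\to K^n$ be $\lambda$-maps, and let $Y\subseteq K^n$ be piecewise open. Then $f(\rho^{-1}(Y))$ is the preimage of a piecewise open set under a $\lambda$-map.
\end{proposition}

\begin{proof}
If $K$ is not large then every set is open, so suppose that $K$ is large. We may take $Y=O\cap Z$ with $O$ open and $Z$ Zariski closed. Let
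\[
D=\{(f(b),\rho(b)):b\in K^k,\ \rho(b)\in Z\}.
\]
This set is existentially $\Ll$-definable, and $a\in f(\rho^{-1}(Y))$ if and only if $D_a$ meets $O$. Take charts for $D$ as in Proposition~\ref{p:charts}. Each $O_i=g_i(h_i^{-1}(O))$ is open in $W_i(K)$ by Fact~\ref{f:top}, and is therefore piecewise open.

If $D_a$ meets $O$, then $\tau_i(a)\in O_i$ for some $i$ by Proposition~\ref{p:charts}.1. Conversely suppose $\tau_i(a)\in O_i$. Then $h_i^{-1}(O)\cap V_{i,a}(K)$ is nonempty and open in $V_{i,a}(K)$. It meets $h_i^{-1}(D_a)$ by Proposition~\ref{p:charts}.2, so $D_a$ meets $O$. Hence $f(\rho^{-1}(Y))=\bigcup_i\tau_i^{-1}(O_i)$.
\end{proof}

Theorem A follows. Given an affine open $U\subseteq W$, cover $f^{-1}(U)$ by finitely many affine open sets. On each of them $f$ is given by polynomials, so Proposition~\ref{p:image} applies. Images of definable sets are definable.

\subsection{Finite degree of imperfection}
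Suppose that $q=[K:K^p]$ is finite. Call a map on $K^m$ \textbf{piecewise regular} if $K^m$ is a finite union of Zariski locally closed sets, on each of which the map is given by quotients of polynomials. Such maps are closed under composition. They pull piecewise open sets back to piecewise open sets.

\begin{lemma}\label{l:regular}
If $\tau$ is a $\lambda$-map then $\tau\circ\Phi_r$ is piecewise regular for all sufficiently large $r$.
\end{lemma}

\begin{proof}
First, if $f$ is piecewise regular then so is $\Phi^{-1}\circ f\circ\Phi$. Indeed let $P,Q$ be polynomials over $K$. Then $(PQ^{p-1})\circ\Phi$ is a polynomial in the $p$th powers of the variables. Expanding its coefficients in the basis $(\beta_l)$, we write it as $\sum_l\beta_lR_l^p$ for polynomials $R_l$ over $K$. Where $Q\circ\Phi\ne0$, the coordinates of $\Phi^{-1}\circ(P/Q)\circ\Phi$ are the $R_l/(Q\circ\Phi)$.

Second, $\lambda_{n,i}\circ\Phi$ is piecewise regular. This follows from Cramer's rule, because $a=\sum_jc_j^pb_j$ if and only if $\Phi^{-1}(a)=\sum_jc_j\Phi^{-1}(b_j)$ in the $K$-vector space $K^q$.

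Now induct on terms. Ring operations pose no problem, and
\[
\lambda_{n,i}\circ\tau\circ\Phi_{r+1}=(\lambda_{n,i}\circ\Phi)\circ\bigl(\Phi^{-1}\circ(\tau\circ\Phi_r)\circ\Phi\bigr).\qedhere
\]
\end{proof}

We can now prove Theorem B.

\begin{proof}
Lemma~\ref{l:regular} shows that (1) implies (2). Since $X=\Phi_r(X^{[r]})$, (2) implies (3). Theorem A shows that (3) implies (1).

For the last claim suppose that $K$ is large. It suffices to show that $\dim\Phi^{-1}(Y)=q\dim Y$ for nonempty piecewise open $Y\subseteq K^m$. A variety with Zariski dense $K$-points is geometrically reduced, and so has a dense smooth open subvariety. By Noetherian induction the $K$-points of any variety are covered by finitely many smooth irreducible affine subvarieties. So we may suppose that $Y$ is a nonempty open subset of $V(K)$ for such a $V\subseteq\Aa^m$. Then $\dim Y=\dim V$ by Fact~\ref{f:top}.4.

Transport $V$ along the isomorphism $K\to K^{1/p}$, $x\mapsto x^{1/p}$. Let $V'\subseteq\Aa^{mq}$ be the Weil restriction of the result to $K$, taken in the basis $(\beta_l^{1/p})$. Then $V'(K)=\Phi^{-1}(V(K))$, and $V'$ is smooth of pure dimension $q\dim V$ \cite[Section 7.6]{BLR}. The set $\Phi^{-1}(Y)$ is nonempty and open in $V'(K)$, so its dimension is $q\dim V$.
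\end{proof}

If $K$ is perfect then $\Phi$ is the Frobenius. This is an automorphism of $K$, so it preserves \'ez sets. Hence $\lambda$-\'ez and \'ez coincide over perfect fields.

\section{Henselian fields, proof of Theorem C}

In this section $v$ is a non-trivial Henselian valuation on $K$, and \textbf{all topological terms refer to the valuation topology}. Say that a map is \textbf{piecewise continuous} if its domain is a finite union of locally closed sets on each of which it is continuous.

\begin{lemma}\label{l:cont}
If $\widehat K/K$ is separable then each $\lambda_{n,i}$ is piecewise continuous.
\end{lemma}

\begin{proof}
Let $I_n\subseteq K^n$ be the set defined by $\Ind$, and fix $b\in I_n$. By separability $b$ is linearly independent over $\widehat K^p$, which is a complete valued field. A finite-dimensional Hausdorff topological vector space over such a field has the product topology \cite[Chapter VI, \S5.2]{Bou}. So there is $\gamma\in vK$ such that $v(\sum_jc_j^pb_j)>\gamma$ forces every $v(c_j)$ to be positive. Dividing by a $c_j$ of least value we get
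\begin{equation}\label{e:bound}
v\Bigl(\sum_jc_j^pb_j\Bigr)\le\gamma+p\min_jv(c_j)\qquad\text{for all nonzero }c\in K^n.
\end{equation}
By the ultrametric inequality, \eqref{e:bound} also holds for any $b'$ with $v(b'_j-b_j)>\gamma$ for all $j$. So $I_n$ is open. Therefore $S=\{(a,b):b\in I_n,\ (a,b)\notin I_{n+1}\}$ is locally closed, and $\lambda_{n,i}$ vanishes off $S$.

Suppose $a=\sum_jc_j^pb_j$ and $a'=\sum_j(c'_j)^pb'_j$. Then
\[
\sum_j(c'_j-c_j)^pb'_j=a'-a-\sum_jc_j^p(b'_j-b_j).
\]
The right side tends to $0$ as $(a',b')\to(a,b)$. So $c'\to c$, by \eqref{e:bound} for $b'$. Thus $\lambda_{n,i}$ is continuous on $S$.
\end{proof}

Theorem C follows quickly.

\begin{proof}
Assume (1). Finite unions of locally closed sets form a Boolean algebra and are preserved by preimages under piecewise continuous maps. Piecewise continuous maps are closed under composition, so by Lemma~\ref{l:cont} they include all $\lambda$-maps. Piecewise open sets are finite unions of locally closed sets by Fact~\ref{f:top}.5. This gives (2). Corollary A shows that (2) implies (3).

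Suppose (1) fails. Then some $b_1,\ldots,b_n\in K$ are linearly independent over $K^p$ but not over $\widehat K^p$. After reordering, $b_n\in\sum_{j<n}\widehat K^pb_j$. The additive group $H=\sum_{j<n}K^pb_j$ is existentially definable, and $b_n$ lies in its closure but not in $H$. A finite union of locally closed sets contains a dense open subset of its closure. So if (3) held, $H$ would be an open subgroup of its closure and hence closed, a contradiction.
\end{proof}

\section{Descent from the perfect closure, proof of Theorem D}

In this section $M$ is the perfect closure of $K$. We give $V(M)$ the \'etale open topology over $M$.

\begin{lemma}\label{l:perf}
Suppose that $K$ satisfies $(*)$. For any smooth $K$-variety $V$ the inclusion $V(K)\to V(M)$ is continuous and has dense image. If $M$ is large then so is $K$.
\end{lemma}

\begin{proof}
The morphism $V_M\to V$ is a universal homeomorphism, so every \'etale $V_M$-scheme comes from an \'etale $V$-scheme \cite[Tag 04DZ]{Stacks}. Hence the sets $f(U(M))$, for \'etale morphisms $f\colon U\to V$ with $U$ affine, form a basis for $V(M)$. An $M$-point of $U$ over a $K$-point of $V$ is a $K$-point, since its residue field is both separable and purely inseparable over $K$. So $f(U(M))\cap V(K)=f(U(K))$. This set is open, and by $(*)$ it is nonempty whenever $U(M)$ is.

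Suppose $M$ is large and $C$ is a smooth $K$-curve with $C(K)$ finite and nonempty. Then $C\setminus C(K)$ has an $M$-point and no $K$-point, contradicting $(*)$.
\end{proof}

Here is the proof of Theorem D.

\begin{proof}
By Lemma~\ref{l:perf} $K$ is large. Let $\mathcal C$ be the class of sets $\tau^{-1}(Y)$, where $\tau$ is a $\lambda$-map of $K$ and $Y$ is definable in $M$. Such a $Y\subseteq M^N$ is \'ez. Zariski closed subsets of $M^N$ are cut out by polynomials over $K$, since equations can be raised to powers of $p$. So $Y\cap K^N$ is piecewise open by Lemma~\ref{l:perf}. It therefore suffices to show that $\mathcal C$ contains all definable sets. It contains the zero sets of polynomials and is closed under Boolean operations, so we need only treat projections.

Let $X=\rho^{-1}(Y)\subseteq K^m\times K$, with $Y\subseteq M^n$ definable, and let $\pi$ be the projection to $K^m$. As $Y$ is a finite union of definable open subsets of Zariski closed sets, we may suppose that $Y=O\cap Z(M)$. Here $O$ is open in $M^n$ and $Z$ is a closed subvariety of $\Aa^n_K$. Let
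\[
D=\{(a,\rho(a,b)):(a,b)\in K^m\times K,\ \rho(a,b)\in Z(K)\},
\]
so $a\in\pi(X)$ if and only if $D_a$ meets $Y$. Take charts for $D$ as in Proposition~\ref{p:charts}. Let $Y_i=g_i(h_i^{-1}(Y))$, computed on $M$-points. Each $Y_i$ is definable in $M$. We claim that $\pi(X)=\bigcup_i\tau_i^{-1}(Y_i)$.

The inclusion from left to right is Proposition~\ref{p:charts}.1. Suppose $a\in K^m$ and $\tau_i(a)\in Y_i$. The set $S=h_i^{-1}(D_a)\cap V_{i,a}(K)$ is dense in $V_{i,a}(K)$. By Lemma~\ref{l:perf} it is dense in $V_{i,a}(M)$. Since $h_i(S)\subseteq Z(M)$, it follows that $h_i$ maps all of $V_{i,a}(M)$ into $Z(M)$. Hence $h_i^{-1}(Y)\cap V_{i,a}(M)$ is open in $V_{i,a}(M)$. It is nonempty, so it meets $S$. Thus $D_a$ meets $Y$.
\end{proof}

For Corollary D we need Fact~\ref{f:tame}, which is due to Kuhlmann \cite[Section 3 and Theorem 7.1]{Kuh}. All fields in it have characteristic $p$.

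\begin{fact}\label{f:tame}
\leavevmode
\begin{enumerate}
\item A valued field is tame if and only if it is perfect and its valuation is Henselian and defectless. Tameness is elementary and passes to coarsenings.
\item A non-trivially valued separably tame field is dense in its perfect closure, which is tame.
\item Let $(L,w)$ and $(L',w)$ be tame with a common defectless valued subfield $F$. Suppose that $wL/wF$ is torsion free and $Lw/Fw$ is separable. If $wL\equiv_{wF}wL'$ and $Lw\equiv_{Fw}L'w$, then $(L,w)\equiv_F(L',w)$.
\end{enumerate}
\end{fact}

Lemma~\ref{l:tame} is a routine consequence, and we make no claim of originality for it.

\begin{lemma}\label{l:tame}
If $M$ has a non-trivial tame valuation $v$ then $M$ is \'ez.
\end{lemma}

\begin{proof}
Algebraically closed fields are \'ez, so by Fact~\ref{f:top}.5 we may work in the valuation topology. Let $X\subseteq M^m$ be definable. By Noetherian induction it is enough to show, for each irreducible closed $Z\subseteq\Aa^m_M$, that the boundary of $X\cap Z(M)$ in $Z(M)$ is not Zariski dense in $Z$.

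Suppose it is dense. Then in some $(M_1,v)\succeq(M,v)$ the boundary contains a point $a$ which is generic in $Z$ over $M$. In some $(M_2,v)\succeq(M_1,v)$ there are points $a',a''$ of $Z$, the first in $X$ and the second not, whose coordinates differ from those of $a$ by elements of value greater than all of $vM_1$. Let $w$ be the coarsening of $v$ on $M_2$ given by the convex hull of $vM_1$. Then $w$ is tame and is trivial on $M_1$, and $a,a',a''$ have the same $w$-residue.

As $a$ is generic, it follows that $a'$ and $a''$ are generic and that $w$ is trivial on $M(a')$ and $M(a'')$. So $a'\mapsto a''$ extends to an $M$-isomorphism $\sigma\colon F\to F'$ between the perfect closures of these fields, and $\sigma$ preserves $w$-residues. Apply Fact~\ref{f:tame}.3 to two copies of $(M_2,w)$, with $F$ embedded by inclusion in the first and by $\sigma$ in the second. The hypotheses hold because $F$ is perfect and trivially valued, and the two embeddings of residue fields agree. So $a'$ and $a''$ have the same type over $M$, a contradiction.
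\end{proof}

We finish the section with Corollary D.

\begin{proof}
In case (1) every definable set is a projection of a quantifier free $\Ll$-definable set, so Theorem A applies.

In case (2) $K$ is PAC. A connected smooth $K$-variety with an $M$-point is geometrically connected, and hence geometrically integral. So $(*)$ holds. The field $M$ is PAC \cite[Corollary 11.2.5]{FJ} and has the same absolute Galois group as $K$. Perfect Frobenius fields and perfect bounded PAC fields are \'ez \cite{WY}. Apply Theorem D.

In case (3) $M$ is \'ez by Fact~\ref{f:tame}.2 and Lemma~\ref{l:tame}. Let $V$ be a smooth $K$-variety with an $M$-point. Shrinking $V$ around this point, we get an \'etale $u\colon V\to\Aa^d$. The set $u(V(M))$ is nonempty and open in the valuation topology, so it meets $K^d$. An $M$-point of $V$ over a point of $K^d$ is a $K$-point. So $(*)$ holds and Theorem D applies.
\end{proof}

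\section{Sharpness}\label{s:sharp}

Suppose that $K$ is large and $1<q=[K:K^p]<\infty$. Let $X=K^{p^r}$. Then $X^{[r]}$ is a line, so the last claim of Theorem B shows that $X^{[j]}$ is not \'ez for any $j<r$. Hence all the maps $\Phi_r$ are needed.

\meno
Henselian fields of characteristic zero are \'ez \cite[Theorem C]{WY}. The analogous statement in characteristic $p$ is false.

\begin{proposition}
There is a field with a discrete Henselian valuation which is not $\lambda$-\'ez.
\end{proposition}

\begin{proof}
Choose $y_1,y_2,\ldots\in\Ff_p((s))^p$ algebraically independent over $\Ff_p(s)$. Let $K$ be the relative separable closure of $\Ff_p(s,y_1,y_2,\ldots)$ in $\Ff_p((s))$. Then $K$ is Henselian and has $p$-basis $s,y_1,y_2,\ldots$. For a prime $\ell\ne p$, the valuation ring is defined by ``$1+sx^\ell$ is an $\ell$th power''. So $H=K\cap\Ff_p((s))^p$, which is the valuation closure of $K^p$ in $K$, is definable.

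Suppose $H=\tau^{-1}(Y)$ for a $\lambda$-map $\tau$ and a piecewise open $Y$. Choose $n$ so that the parameters of $\tau$ lie in the relative separable closure $k$ of $\Ff_p(s,y_1,\ldots,y_n)$ in $K$. Let $G=K\setminus K^p(s,y_1,\ldots,y_n)$. Each $z\in G$ is transcendental over $k$, and $k(z)$ is an $\Ll$-substructure of $K$ because its $p$-basis $s,y_1,\ldots,y_n,z$ is $p$-independent in $K$. Hence a single tuple $R$ of rational functions over $k$ satisfies $\tau(z)=R(z)$ for all $z\in G$.

The set $R^{-1}(Y)$ is piecewise open in $K$, so it is the union of an open set and a finite set. It contains $y_j$ for all $j>n$, so some such $y_j$ is an interior point. For large $i$ the element $y_j+s^{pi+1}$ then lies in $G\cap R^{-1}(Y)\subseteq H$. But it is not a $p$th power in $\Ff_p((s))$.
\end{proof}

Finally, one cannot pass from existential to universal formulas, even in the setting of Fact A. The construction is in the spirit of the curve-excluding fields of Johnson and Ye \cite{JY}.

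\begin{proposition}
There is a large field $K$ of characteristic zero with a universally definable subset which is not \'ez.
\end{proposition}

\begin{proof}
For $b\notin\{0,1,2\}$ let $C_b$ be the smooth projective curve of genus two with affine equation
\begin{equation}\label{e:curve}
y^2=-(x^2+1)(x^2+2)(x^2+b).
\end{equation}
Call a field $L$ of characteristic zero \emph{suitable} if $C_n(L)=\emptyset$ for all integers $n\ge3$. These curves have no real points, so $\Qq$ is suitable. Unions of chains of suitable fields are suitable. If $L$ is suitable then so is $L((s))$, by properness.

Let $L$ be suitable and $b\in L$ be transcendental over $\Qq$. Then $L(C_b)$ is suitable. Otherwise there is a non-constant morphism $C_b\to C_n$, which is an isomorphism by the Riemann--Hurwitz formula. This is impossible, since all cross-ratios of the branch points of $C_n$ are algebraic and some of those of $C_b$ are not.

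Iterating these operations gives a chain $K_0\subseteq K_1\subseteq\cdots$ of suitable Laurent series fields such that \eqref{e:curve} has a solution in $K_{j+1}$ for each transcendental $b\in K_j$. The union $K$ is suitable, and it is large because each $K_j$ is. Let $X$ be the set of $b\in K$ for which \eqref{e:curve} has no solution in $K$. Then $X$ is universally definable and infinite. It is contained in the proper subfield of algebraic numbers in $K$, so it has empty interior by Fact~\ref{f:top}.4. Hence $X$ is not \'ez.
\end{proof}

\end{document}
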